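\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}

\title[Scalar Curvature Integrals for Manifolds with a Pole]{Codimension-Two Corners and the Scalar Curvature Integral for Manifolds with a Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20, 53C21; Secondary 53C22.}

\begin{document}

\begin{abstract}
This paper disproves, in dimension three, Hu's conjectured sharp bound for the integral of scalar curvature over balls centered at a pole. The counterexamples have positive Ricci curvature and realize every asymptotic volume ratio sufficiently close to one. The bound is also shown to fail in each dimension $n\geq 3$ once the sectional curvature may be negative by an arbitrarily small fraction of the scalar curvature.
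\end{abstract}

\maketitle

\section{Introduction}

On a complete open surface, the Gauss-Bonnet theorem ties the total curvature to the growth of area. (See \cite{cv35,har64}.) For a nonnegatively curved plane, the relation says that the integral of the Gaussian curvature is $2\pi(1-v)$, where $v$ is the asymptotic ratio of the area of a geodesic disk to that of a Euclidean one. Scalar curvature carries far less information in higher dimensions, and finding what remains of this relation has proved difficult.

The question was raised by Yau in \cite[Problem 9]{yau92}. For a complete noncompact manifold $(M^n,g)$ with $\Ric\geq 0$ and a point $p\in M$, write
\begin{equation*}
	I_p(r)=\int_{B_p(r)}R\,dv_g,\qquad v=\lim_{r\to\infty}\frac{\Vol B_p(r)}{\omega_nr^n},
\end{equation*}
where $R$ is the scalar curvature and $\omega_n$ is the volume of the Euclidean unit ball. Yau asked whether $r^{2-n}I_p(r)$ stays bounded. Petrunin proved in \cite{pet09} that it does if the sectional curvature is nonnegative, and sharp asymptotic forms of his theorem appear in \cite{hu26a,xu26}. Under the Ricci hypothesis alone the answer is no, even for $n=3$ (see \cite{hz26}).

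More can be said when $p$ is a \emph{pole}, which means that $\exp_p$ is a diffeomorphism. In dimension three one may then apply Gauss-Bonnet to every distance sphere. Zhu obtained an asymptotic upper bound in this setting in \cite{zhu22}, and Xu showed in \cite{xu24} that $I_p(r)/r\to 8\pi(1-v)$.

Hu took up the problem of a sharp bound at finite radius in \cite{hu26b}. Put
\begin{equation*}
	a_n=n(n-1)\omega_n,\qquad \mathcal{B}_n(v)=2a_n\left(1-v^{\frac{1}{n-1}}\right).
\end{equation*}
Hu proved that
\begin{equation}
	\label{hueq}
	I_p(r)\leq \mathcal{B}_n(v)\,r^{n-2}\qquad\text{for all }r>0
\end{equation}
whenever $g$ is rotationally symmetric about $p$, and that the constant is the best possible for each $v$ (\cite[Theorem 1.2]{hu26b}). Suppose now only that $p$ is a pole, and that either $n=3$ and $\Ric\geq0$, or $n\geq4$ and $\sec\geq0$. Under these hypotheses, \cite[Theorem 1.6]{hu26b} gives (\ref{hueq}) for $v\leq 2^{1-n}$, and a weaker inequality for larger $v$. Conjecture 1.7 of the same paper asserts that (\ref{hueq}) holds for all $v\in[0,1]$.

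In this paper, I show that the conjecture is false. The rotationally symmetric extremal is a flat ball joined along its boundary to a truncated cone, and this configuration turns out to be unstable. If the sphere along which the two pieces meet is replaced by a rotated regular $N$-gon, the curvature gathers on corners of codimension two. Measured against the right side of (\ref{hueq}), this costs at most a multiple of $N^{-2}(1-v)^2$. The metric can then be stretched along the corners while the Ricci curvature stays nonnegative, and the stretching gains a multiple of $N^{-1}(1-v)^2$.

Two of the ingredients have close precedents. Convex hypersurfaces are used in \cite[Appendix A]{hu26b} to show that the center in (\ref{hueq}) cannot be arbitrary. The device of rescaling a metric along a submanifold of codimension two, and compensating with Gaussian curvature spread over many scales in the normal planes, comes from Lee, Naber, and Neumayer \cite{lnn23} and from the drawstrings of Kazaras and Xu \cite{kx23}. Those authors shrink the submanifold under a lower bound on scalar curvature. Here it is lengthened under a lower bound on Ricci curvature, and the pole has to survive.

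The results are as follows.

\begin{theorem}
	\label{threethm}
	There are $v_0<1$ and $b>0$ such that, for every $v\in(v_0,1)$, there exists a smooth complete metric on $\R^3$ with $\Ric>0$, asymptotic volume ratio $v$, and a pole $p$, for which
	\begin{equation*}
		I_p(1)\geq 16\pi\left(1-\sqrt{v}\right)+b(1-v)^2.
	\end{equation*}
	In particular, Conjecture 1.7 of \cite{hu26b} fails in dimension three.
\end{theorem}

\begin{theorem}
	\label{allthm}
	Let $n\geq3$ and $\eta>0$. There are $v_0<1$ and $b>0$, depending on $n$ and $\eta$, with the following property. For every $v\in(v_0,1)$, there exists a smooth complete $O(n-1)$-invariant metric on $\R^n$ with asymptotic volume ratio $v$ and a pole $p$, such that
	\begin{equation}
		\label{pincheq}
		\Ric\geq0\quad\text{and}\quad\sec\geq-\eta R
	\end{equation}
	at every point, and
	\begin{equation}
		\label{faileq}
		I_p(1)\geq\mathcal{B}_n(v)+b(1-v)^2.
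	\end{equation}
\end{theorem}

The proofs occupy Section \ref{proofsec}.

I do not decide whether (\ref{hueq}) holds when $\sec\geq0$, which is the hypothesis of the conjecture for $n\geq4$. Theorem \ref{allthm} shows that, if it does, that hypothesis cannot be relaxed to (\ref{pincheq}) for any $\eta>0$. Nor do I determine the least admissible $v_0$ in Theorem \ref{threethm}, which by Hu's theorem is at least $\frac14$.

\section{Background and Proof}

\subsection{Curvature Formulas and Two Lemmas}

We first collect the formulas that the construction requires. The Euclidean metric is denoted by $e$. Unless another metric is indicated, $\nabla$, $D^2$, $\Delta=\tr D^2$, $\dv$, and $|\cdot|$ are Euclidean, and the norm of a symmetric two-tensor is its operator norm.

For a smooth function $W$ on an open subset of $\R^n$, define
\begin{equation*}
	X_W=(\Delta W)\nabla W-D^2W(\nabla W),\qquad\text{so that}\qquad \dv X_W=(\Delta W)^2-\tr\left((D^2W)^2\right).
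\end{equation*}
For $\ep>0$, the metric $e+\ep\,dW^2$ is the one induced on the graph of $\sqrt{\ep}\,W$. Its scalar curvature and volume element are (see \cite{lam10})
\begin{equation}
	\label{lameq}
	R=\dv\left(\frac{\ep X_W}{1+\ep|\nabla W|^2}\right),\qquad dv=\sqrt{1+\ep|\nabla W|^2}\,dx.
\end{equation}
If $W$ is convex, then $\dv X_W\geq0$, and Gauss's equation gives $\sec\geq0$. The chain rule shows that
\begin{equation}
	\label{chaineq}
	X_{w\circ q}=w'(q)^2X_q
\end{equation}
for any smooth $q$ and any smooth function $w$ of one variable.

Next, put $k=n-2$, and consider a warped product $g=h+f^2g_{S^k}$, where $h$ is a metric on a surface. Let $K$ be the Gaussian curvature of $h$, and set
\begin{equation*}
	\cM=-f^{-1}\nabla_h^2f,\qquad L=f^{-2}\left(1-|df|_h^2\right).
\end{equation*}
We regard $\cM$ as an endomorphism. By the usual warped product formulas (\cite{bo69}), the eigenvalues of the curvature operator of $g$ are $K$, the eigenvalues of $\cM$, and (if $k\geq2$) $L$. Every sectional curvature is at least the smallest of these. The Ricci tensor has no mixed components. It equals $K+k\cM$ on the base, and it is multiplication by
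\begin{equation}
	\label{lambdaeq}
	\lambda=\tr\cM+(k-1)L
\end{equation}
on the fiber. We shall also need
\begin{equation}
	\label{mueq}
	\mu:=\frac12R-\lambda=K+(k-1)\left(\tr\cM+\frac{k-2}{2}L\right).
\end{equation}

Suppose that $g_t=e^{2\phi_t}h+f_t^2g_{S^k}$ is a smooth family, with $\partial_tg_t$ supported in a fixed compact subset of a bounded domain $\Omega$. The derivative of $\int_\Omega R\,dv_{g_t}$ is $\int_\Omega\langle\frac12Rg_t-\Ric,\partial_tg_t\rangle\,dv_{g_t}$ (\cite[Proposition 4.17]{bes87}). The trace of $\frac12Rg_t-\Ric$ over the base is $k\lambda$, and its trace over the fiber is $k\mu$. Hence
\begin{equation}
	\label{vareq}
	\frac{d}{dt}\int_\Omega R\,dv_{g_t}=2k\int_\Omega\left(\lambda\,\partial_t\phi_t+\mu\,\frac{\partial_tf_t}{f_t}\right)dv_{g_t}.
\end{equation}

The first lemma is a standard comparison argument, and it will supply the pole.

\begin{lemma}
	\label{polelem}
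	There is $\delta=\delta(n)>0$ such that, if a smooth metric $g$ on $\R^n$ satisfies
	\begin{equation*}
		(1+|x|)^j\,|\partial^j(g-e)|\leq\delta\qquad(j=0,1,2),
	\end{equation*}
	then $g$ is complete and the origin is a pole.
\end{lemma}

\begin{proof}
	For small $\delta$, the metric is uniformly equivalent to $e$, and so is complete. Its Christoffel symbols are bounded by $C\delta(1+|x|)^{-1}$, and its sectional curvatures by $C\delta(1+|x|)^{-2}$. Along a unit-speed geodesic $x(t)$ with $x(0)=0$, we therefore have, for small $\delta$,
	\begin{equation*}
		\left(|x|^2\right)''=2|x'|^2-2\langle x,\Gamma(x',x')\rangle\geq\frac12.
	\end{equation*}
	Thus $|x(t)|\geq t/2$, and we may assume that the sectional curvatures at $x(t)$ are at most $\frac14(1+t)^{-2}$. If $Y\not\equiv0$ is a normal field along the geodesic that vanishes at $0$ and $T$, its index form is at least
	\begin{equation*}
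		\int_0^T\left(|Y'|_g^2-\frac{|Y|_g^2}{4(1+t)^2}\right)dt=\int_0^T\left|Y'-\frac{Y}{2(1+t)}\right|_g^2dt>0.
	\end{equation*}
	So the origin has no conjugate points. It follows that $\exp_0$ is a covering map, and hence a diffeomorphism.
\end{proof}

The second lemma provides the profile by which the corners will be stretched. Let $D\subset\R^2$ be the open unit disk.

\begin{lemma}
	\label{profilelem}
	There is an absolute constant $A\geq1$ such that, for each $\gamma\in(0,1)$, some $U\in C_c^\infty(D)$ satisfies
	\begin{gather}
		A-\Delta U\geq1,\qquad \gamma|D^2U|+\sqrt{\gamma}\,|\nabla U|\leq A(A-\Delta U),\label{Uoneeq}\\
		0\leq U(\xi)\leq2\log\frac{2}{|\xi|},\qquad \gamma\int_D|\nabla U|^2\,d\xi\geq\frac1A.\label{Utwoeq}
	\end{gather}
\end{lemma}

\begin{proof}
	Let $\alpha=\exp(-1/\gamma)$ and $m(\xi)=(|\xi|^2+\alpha^2)^{1/2}$, and define
	\begin{equation*}
		U_0(\xi)=\int_{m(\xi)}^2t^{\gamma-1}\,dt.
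	\end{equation*}
	Fix $\chi\in C_c^\infty(D)$ with $0\leq\chi\leq1$ and $\chi=1$ for $|\xi|\leq\frac12$, and put $U=\chi U_0$. The first assertion of (\ref{Utwoeq}) holds because $t^\gamma\leq2$ in the integral.

	On $|\xi|\leq\frac12$, we compute
	\begin{equation*}
		\nabla U=-m^{\gamma-2}\xi,\qquad D^2U=-m^{\gamma-2}\left(e-(2-\gamma)\frac{\xi\otimes\xi}{m^2}\right).
	\end{equation*}
	There, consequently,
	\begin{equation*}
		-\Delta U\geq\gamma m^{\gamma-2}\geq\gamma|D^2U|\quad\text{and}\quad\gamma|\nabla U|^2\leq\gamma m^{2\gamma-2}\leq-2\Delta U.
	\end{equation*}
	The last inequality implies $\sqrt{\gamma}\,|\nabla U|\leq1-\Delta U$. On $\frac12\leq|\xi|\leq1$, the $C^2$ norm of $U$ is bounded independently of $\gamma$. This proves (\ref{Uoneeq}) for all large $A$.

	Finally, $m^2\leq2|\xi|^2$ when $|\xi|\geq\alpha$, so
	\begin{equation*}
		\gamma\int_D|\nabla U|^2\,d\xi\geq\frac{\pi\gamma}{2}\int_\alpha^{1/2}t^{2\gamma-1}\,dt\geq\frac{\pi}{4}\left(\frac14-\exp(-2)\right)>0.\qedhere
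	\end{equation*}
\end{proof}

\subsection{Proofs of Theorems}
\label{proofsec}

The metrics depend on a large integer $N$ and a small number $\ep$. We expand both sides of (\ref{hueq}) in powers of $\ep$. The linear terms will agree exactly, and the theorems will follow from a comparison of the quadratic terms.

\begin{proof}[Proof of Theorem \ref{allthm}]
We may assume that $\eta<1/n$. Let $N\equiv2\pmod4$, and put
\begin{equation*}
	\rho=N^{-2},\qquad\kappa=\frac{\eta}{4A},\qquad\sigma=\kappa\rho.
\end{equation*}
We take $N$ large in terms of $n$ and $\eta$, and afterward take $\ep$ small in terms of $n$, $\eta$, and $N$. The letters $c,C$ (with or without subscripts) denote positive constants depending only on $n$. The constant implicit in $O_N$ may depend on $n$, $\eta$, and $N$.

Write $x=(y,z)\in\R^{n-1}\times\R$ and $s=|y|$. We identify $O(n-1)$-invariant functions with functions on the half-plane $\Pi=\{(s,z):s>0\}$, where we use polar coordinates $(s,z)=|x|(\cos\theta,\sin\theta)$. The Hessian and Laplacian in the two variables $(s,z)$ are written $D_\Pi^2$ and $\Delta_\Pi$.

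\medskip
\noindent\emph{The convex model.}
Fix an even smooth function $\zeta\geq0$, supported in $[-3,3]$, with $\int\zeta=1$ and $\zeta>0$ on $[-2,2]$. Let
\begin{equation*}
	\theta_j=\frac{2\pi j}{N},\qquad\psi(\theta)=\frac{2\pi}{N\rho}\sum_{j\in\mathbb{Z}}\zeta\left(\frac{\theta-\theta_j}{\rho}\right).
\end{equation*}
The function $\psi$ is nonnegative and even, and it has period $2\pi/N$ and mean one. Let $Q$ be the unique solution with the same period of
\begin{equation*}
	Q''+Q=\psi.
\end{equation*}
It is smooth and even. The Fourier coefficients of $\psi$ have modulus at most one, so $|Q-1|\leq\sum_{j\neq0}(N^2j^2-1)^{-1}\leq C\rho$. Also $Q'(0)=0$, and the integral of $|Q''|$ over a period is at most $C/N$, so $|Q'|\leq C/N$.

Define $q=|x|Q(\theta)$. On the whole $(s,z)$-plane this function is convex, since $Q''+Q\geq0$, and it is even in $s$, since $N$ is even. It is thus nondecreasing in $s\geq0$, and defines a convex function on $\R^n$, homogeneous of degree one. Because $N\equiv2\pmod4$, the function $\psi$ vanishes near $\theta=\pm\pi/2$, so $q$ is a constant multiple of $|z|$ in a conical neighborhood of the $z$-axis. Hence $q$ is smooth on $\R^n\setminus\{0\}$. Since $|\nabla q|^2=Q^2+(Q')^2$, we have
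\begin{equation}
	\label{qeq}
	\left|\frac{q}{|x|}-1\right|+\left||\nabla q|^2-1\right|\leq C\rho.
\end{equation}

Let $w$ be the function that vanishes on $(-\infty,1-3\rho]$ and satisfies $w''(m)=\rho^{-1}\zeta((m-1)/\rho)$. It is convex and nondecreasing, and $w'=1$ on $[1+3\rho,\infty)$. We set
\begin{equation*}
	W=w\circ q,\qquad g_0=e+\ep\,dW^2.
\end{equation*}
Then $W$ is smooth and convex on $\R^n$, so $g_0$ has nonnegative sectional curvature. Put
\begin{equation*}
	\ell=\frac{1+3\rho}{\min Q},\qquad\Omega=\{|x|<\ell\}.
\end{equation*}
Observe that $|\ell-1|\leq C\rho$, that $\{q<1+3\rho\}\subset\Omega$, and that $dW=dq$ outside $\Omega$.

We now estimate the scalar curvature integral of $g_0$. By homogeneity, $\langle X_q,x\rangle=q\Delta q$. On the unit sphere, moreover, $\Delta q=\Delta_{S^{n-1}}q+(n-1)q$. Integration by parts and (\ref{qeq}) thus give
\begin{equation}
	\label{Peq}
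	P:=\oint_{S^{n-1}}q\,\Delta q=\oint_{S^{n-1}}\left(nq^2-|\nabla q|^2\right),\qquad|P-a_n|\leq C\rho.
\end{equation}
From (\ref{lameq}) and the divergence theorem,
\begin{equation}
	\label{expandeq}
	\begin{split}
		\int_\Omega R\,dv_{g_0}={}&\ep\,\ell^{n-2}\oint_{S^{n-1}}\frac{q\,\Delta q}{1+\ep|\nabla q|^2}\\
		&+\frac{\ep^2}{2}\int_\Omega|\nabla W|^2\dv X_W\,dx+O_N(\ep^3).
	\end{split}
\end{equation}
To treat the second integral, note that $X_q$ is homogeneous of degree $-1$. By (\ref{chaineq}), there is a constant $P'$ for which
\begin{equation*}
	\Phi(m):=\int_{\{q\leq m\}}\dv X_W\,dx=P'\,w'(m)^2m^{n-2}\qquad(m>0).
\end{equation*}
Now $\dv X_W\geq0$, its integral over $\Omega$ is $P\ell^{n-2}$, and $\Omega\subset\{q\leq\ell\max Q\}$. Therefore $P'\geq a_n-C\rho$. Using (\ref{qeq}) again, we find
\begin{align*}
	\int_\Omega|\nabla W|^2\dv X_W\,dx&\geq(1-C\rho)\int_{1-3\rho}^{1+3\rho}(w')^2\,d\Phi\\
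	&\geq(a_n-C\rho)\int_{1-3\rho}^{1+3\rho}(w')^2\,d\left((w')^2\right)=\frac12(a_n-C\rho).
\end{align*}
In the first integral of (\ref{expandeq}) we have $q\Delta q\geq0$, so (\ref{qeq}) and (\ref{Peq}) show that the first term contributes at least $-(a_n+C\rho)$ to the coefficient of $\ep^2$. Altogether,
\begin{equation}
	\label{baseeq}
	\int_\Omega R\,dv_{g_0}\geq P\ell^{n-2}\ep-\left(\frac34a_n+C\rho\right)\ep^2+O_N(\ep^3).
\end{equation}

\medskip
\noindent\emph{Stretching the corners.}
For each integer $j$ with $|j|\leq N/8$, let $x_j\in\Pi$ be the point at which $q=1$ and $\theta=\theta_j$. Let $D_j\subset\Pi$ be the closed disk of radius $\rho$ about $x_j$. For large $N$, we have
\begin{equation*}
	|q-1|\leq2\rho,\qquad|\theta-\theta_j|\leq2\rho,\qquad\frac12\leq s\leq2\qquad\text{on }D_j.
\end{equation*}
In particular the tubes $D_j\times S^k$ lie in $\Omega$, and a ray from the origin meets at most one of them. There are at least $N/8$ such tubes.

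If $e_\theta$ is the unit angular covector, then
\begin{equation*}
	D_\Pi^2W=\frac{w'(q)\,\psi}{|x|}\,e_\theta\otimes e_\theta+w''(q)\,dq\otimes dq.
\end{equation*}
It follows that $\det D_\Pi^2W=w'w''\psi Q^2/|x|$ and $\Delta_\Pi W\geq w''|\nabla q|^2$. We also have $W_s=w'(Q\cos\theta-Q'\sin\theta)$. On $D_j$, we know that $w'\geq c$, $w''\geq cN^2$, $\psi\geq cN$, and $|\theta|\leq\frac{\pi}{4}+2\rho$. Hence there is $c_1>0$ such that, for large $N$,
\begin{equation}
	\label{reserveeq}
	\det D_\Pi^2W\geq c_1N^3,\qquad W_s\,\Delta_\Pi W\geq c_1N^2\qquad\text{on }D_j.
\end{equation}

Let $U$ be given by Lemma \ref{profilelem} with $\gamma=\rho$, and let $\tau=c_1/(2AN)$. Define $u\in C_c^\infty(\Pi)$ by
\begin{equation*}
	u=\tau\,U\left(\frac{\,\cdot\,-x_j}{\rho}\right)\quad\text{on }D_j,
\end{equation*}
and by $u=0$ elsewhere. On each $D_j$, put
\begin{equation*}
	G=A\tau\rho^{-2}-\Delta_\Pi u=\frac12c_1N^3-\Delta_\Pi u.
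\end{equation*}
Rescaling (\ref{Uoneeq}) yields
\begin{equation}
	\label{Geq}
	G>0,\qquad\sigma|D_\Pi^2u|\leq\frac{\eta}{4}\,G,\qquad|\nabla u|\leq\frac{A}{N}\,G.
\end{equation}
Since $u\geq0$, integration by parts and (\ref{Utwoeq}) yield
\begin{equation}
	\label{energyeq}
	\sigma\int_{D_j}uG\,ds\,dz\geq\sigma\int_{D_j}|\nabla u|^2\,ds\,dz\geq\frac{\kappa\tau^2}{A}.
\end{equation}

Off the $z$-axis, $g_0$ is the warped product $(ds^2+dz^2+\ep\,dW^2)+s^2g_{S^k}$. For $0\leq t\leq1$, define
\begin{equation}
	\label{metriceq}
	g_t=e^{2\ep tu}\left(ds^2+dz^2+\ep\,dW^2\right)+(s+\ep t\sigma u)^2g_{S^k}.
\end{equation}
This agrees with $g_0$ outside the tubes, and so it is a smooth $O(n-1)$-invariant metric on $\R^n$. Up to scale, the metric of the theorem will be $g_1$.

\medskip
\noindent\emph{The curvature conditions.}
Outside the tubes we have $\sec\geq0$, so we work over a disk $D_j$. Each curvature quantity $F$ of $g_t$ depends smoothly on $\ep$ and vanishes at $\ep=0$. We write $F=\ep\dot F+O_N(\ep^2)$, the error being uniform on $D_j\times[0,1]$.

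The metric $ds^2+dz^2+\ep\,dW^2$ has Gaussian curvature $\ep\det D_\Pi^2W+O_N(\ep^2)$. With respect to it, the Hessian of $s$ is $-\ep W_sD_\Pi^2W+O_N(\ep^2)$, and the squared norm of $ds$ is $1-\ep W_s^2+O_N(\ep^2)$. Under a conformal change $\tilde h=e^{2\phi}h$ of a surface metric,
\begin{align*}
	\widetilde K&=e^{-2\phi}(K-\Delta_h\phi),\\
	\nabla_{\tilde h}^2f&=\nabla_h^2f-d\phi\otimes df-df\otimes d\phi+\langle d\phi,df\rangle_h\,h.
\end{align*}
Applying these with $\phi=\ep tu$ and $f=s+\ep t\sigma u$, we obtain
\begin{align*}
	\dot K&=\det D_\Pi^2W-t\,\Delta_\Pi u,\\
	s\,\dot{\cM}&=W_s\,D_\Pi^2W+tZ-t\sigma D_\Pi^2u,\\
	s^2\dot L&=W_s^2+2tu-2t\sigma u_s,
\end{align*}
where
\begin{equation*}
	Z=du\otimes ds+ds\otimes du-u_s\,(ds^2+dz^2)
\end{equation*}
is tracefree, with eigenvalues $\pm|\nabla u|$.

We estimate these using (\ref{reserveeq}), (\ref{Geq}), and $\frac12\leq s\leq2$. We also use that $W_sD_\Pi^2W\geq0$, that $u\geq0$, and that $\sigma N^3=\kappa N\leq N$. For large $N$, the outcome is
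\begin{align*}
	\dot K&\geq\frac12c_1N^3+tG>tG,\\
	\dot{\cM}&\geq-2\left(\frac AN+\frac\eta4\right)tG\geq-\eta\,tG,\\
	\tr\dot{\cM}&\geq\frac1s\left(c_1N^2-\frac12c_1N+\sigma tG\right)>\frac{\sigma}{2}\,tG,\\
	\dot L&\geq-\frac{8A\sigma}{N}\,tG\geq-\frac{\sigma}{2n}\,tG.
\end{align*}
The last two lines show that $\tr\dot{\cM}+\beta\dot L>0$ whenever $0\leq\beta\leq n$. So, by (\ref{lambdaeq}) and (\ref{mueq}),
\begin{equation}
	\label{signeq}
	\dot\lambda>0,\qquad\dot\mu\geq\dot K>tG,\qquad\dot R=2(\dot\lambda+\dot\mu)>tG.
\end{equation}
(When $k=1$, the second term in (\ref{mueq}) is absent.) Since $k\eta<1$ and $\sigma\leq\eta$, we have in addition
\begin{equation*}
	\dot K+k\dot{\cM}>0,\qquad\dot{\cM}+\eta\dot R>0,\qquad\dot L+\eta\dot R>0.
\end{equation*}
These are strict inequalities between continuous quantities on a compact set. For all small $\ep$, therefore, $g_t$ has $\Ric>0$ and $\sec>-\eta R$ on the tubes. Thus $g_1$ satisfies (\ref{pincheq}) everywhere.

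\medskip
\noindent\emph{The gain.}
We apply (\ref{vareq}) to the family (\ref{metriceq}). By (\ref{signeq}) and (\ref{energyeq}),
\begin{align*}
	\frac{d}{dt}\int_\Omega R\,dv_{g_t}&=2k\Vol(S^k)\,\ep^2\sum_j\int_{D_j}u\left(\dot\lambda+\frac{\sigma}{s}\,\dot\mu\right)s^k\,ds\,dz+O_N(\ep^3)\\
	&\geq c\,t\,\ep^2\sum_j\sigma\int_{D_j}uG\,ds\,dz+O_N(\ep^3)\\
	&\geq c\,t\,\kappa N\tau^2\ep^2+O_N(\ep^3).
\end{align*}
Recall that $\tau=c_1/(2AN)$. Integrating in $t$ and adding (\ref{baseeq}), we arrive at
\begin{equation}
	\label{lefteq}
	\int_\Omega R\,dv_{g_1}\geq P\ell^{n-2}\ep+\left(-\frac34a_n+\frac{c_2\kappa}{N}-\frac{C}{N^2}\right)\ep^2+O_N(\ep^3).
\end{equation}

\medskip
\noindent\emph{The pole, the radius, and the volume ratio.}
Let $p$ be the origin. The tensor $g_1-e$ is $O_N(\ep)$ in $C^2(\overline\Omega)$. Outside $\Omega$ it equals $\ep\,dq^2$, whose coefficients are homogeneous of degree zero. By Lemma \ref{polelem}, then, $g_1$ is complete and $p$ is a pole for all small $\ep$.

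A Euclidean radius of $\Omega$ has $g_1$-length at most
\begin{equation*}
	\ell+\ep\int\left(u+\frac12|\nabla W|^2\right)+O_N(\ep^2),
\end{equation*}
where the integral is taken along that radius. The gradient of $W$ is bounded by $2$, and it vanishes except on a segment of length at most $C\rho$. The radius meets at most one tube, and the logarithmic bound in (\ref{Utwoeq}) gives $\int u\leq C\tau\rho$. Hence there is $C_1$ such that, for small $\ep$,
\begin{equation}
	\label{radiuseq}
	\Omega\subset B_p(r_\ep),\qquad r_\ep=\ell+C_1\rho\,\ep.
\end{equation}

Outside a compact set, $(\R^n,g_1)$ is isometric to the cone $\{(x,\sqrt\ep\,q(x))\}\subset\R^{n+1}$ with a compact set removed. The two spaces therefore have the same asymptotic volume ratio. On the cone, the distance from the vertex is $(|x|^2+\ep q^2)^{1/2}$, so this ratio is
\begin{equation}
	\label{veq}
	v_\ep=\frac{1}{n\omega_n}\oint_{S^{n-1}}\frac{(1+\ep|\nabla q|^2)^{1/2}}{(1+\ep q^2)^{n/2}}.
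\end{equation}
By (\ref{Peq}),
\begin{equation}
	\label{vlineq}
	v_\ep=1-\frac{P}{2n\omega_n}\,\ep+O_N(\ep^2).
\end{equation}
The coefficient of $\ep$ in $\mathcal{B}_n(v_\ep)$ is thus exactly $P$. The coefficients of $\ep$ and $\ep^2$ in the integrand of (\ref{veq}) are fixed polynomials in $q^2$ and $|\nabla q|^2$. By (\ref{qeq}), they differ by at most $C\rho$ from those of $(1+\ep)^{(1-n)/2}$. So the coefficient of $\ep^2$ in $\mathcal{B}_n(v_\ep)$ differs by at most $C\rho$ from that in
\begin{equation*}
	2a_n\left(1-(1+\ep)^{-1/2}\right)=a_n\ep-\frac34a_n\ep^2+\cdots.
\end{equation*}
Combining this with (\ref{radiuseq}) and $|\ell-1|\leq C\rho$ gives
\begin{equation}
	\label{righteq}
	\mathcal{B}_n(v_\ep)\,r_\ep^{n-2}\leq P\ell^{n-2}\ep+\left(-\frac34a_n+\frac{C}{N^2}\right)\ep^2+O_N(\ep^3).
\end{equation}

\medskip
\noindent\emph{Conclusion.}
Since $R\geq0$, it follows from (\ref{lefteq}), (\ref{radiuseq}), and (\ref{righteq}) that
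\begin{equation}
	\label{finaleq}
	I_p(r_\ep)-\mathcal{B}_n(v_\ep)\,r_\ep^{n-2}\geq\left(\frac{c_2\kappa}{N}-\frac{C}{N^2}\right)\ep^2+O_N(\ep^3).
\end{equation}
None of $c_2$, $C$, and $\kappa$ depends on $N$. We now fix $N$ large enough that the coefficient of $\ep^2$ is positive. By (\ref{vlineq}), we have $0<1-v_\ep\leq C\ep$ for small $\ep$. There are thus $\ep_0,b>0$ such that, for $0<\ep\leq\ep_0$, the metric $r_\ep^{-2}g_1$ satisfies (\ref{faileq}) with $v=v_\ep$. The rescaling does not affect the pole, the asymptotic volume ratio, or (\ref{pincheq}). Finally, $v_\ep$ is continuous in $\ep$ and tends to $1$ as $\ep\to0$, so it takes every value between $v_{\ep_0}$ and $1$.
\end{proof}

Theorem \ref{allthm} with $n=3$ already contradicts the conjecture, because $\mathcal{B}_3(v)=16\pi(1-\sqrt v)$. Its examples are flat near the pole, however, so one more small perturbation is needed to make the Ricci curvature strictly positive.

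\begin{proof}[Proof of Theorem \ref{threethm}]
Take $n=3$ and $\eta=\frac14$, and fix $N$ as above. In the formula (\ref{metriceq}) for $g_1$, replace $W$ by
\begin{equation*}
	\widetilde W=W+\ep^2\sqrt{1+|x|^2},
\end{equation*}
leaving $u$ as it is. Call the resulting metric $\tilde g$. Then
\begin{equation*}
	(1+|x|)^j\,|\partial^j(\tilde g-g_1)|=O_N(\ep^3)\qquad(j=0,1,2),
\end{equation*}
uniformly on $\R^3$.

Outside the tubes, $\tilde g$ is the metric of a graph with positive definite Hessian, so its sectional curvature is positive there. On the tubes, the terms of first order in $\ep$ are unchanged, and so $\Ric>0$ for small $\ep$. Lemma \ref{polelem} still applies, and the estimates (\ref{lefteq}) and (\ref{radiuseq}) hold for $\tilde g$ as well.

As $|x|\to\infty$, the difference between $\tilde g$ and the cone metric $e+\ep\,d(q+\ep^2|x|)^2$ tends to zero. The asymptotic volume ratio of $\tilde g$ is therefore given by (\ref{veq}) with $q+\ep^2|x|$ in place of $q$. It is continuous in $\ep$ and equals $v_\ep+O_N(\ep^3)$, so (\ref{vlineq}) and (\ref{righteq}) remain valid. Hence $\tilde g$ satisfies (\ref{finaleq}), and rescaling as before completes the proof.
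\end{proof}

\begin{thebibliography}{LNN23}

\bibitem[Bes87]{bes87}
A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem[BO69]{bo69}
R. L. Bishop and B. O'Neill, Manifolds of negative curvature, \emph{Trans. Amer. Math. Soc.} 145 (1969), 1--49.

\bibitem[CV35]{cv35}
S. Cohn-Vossen, K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen, \emph{Compositio Math.} 2 (1935), 69--133.

\bibitem[Har64]{har64}
P. Hartman, Geodesic parallel coordinates in the large, \emph{Amer. J. Math.} 86 (1964), 705--727.

\bibitem[Hu26a]{hu26a}
Q. Hu, Scalar curvature growth on nonnegatively curved three-manifolds, arXiv:2609.26717, 2026.

\bibitem[Hu26b]{hu26b}
Q. Hu, Scalar curvature integrals on geodesic balls, arXiv:2610.29596, 2026.

\bibitem[HZ26]{hz26}
T. Hao and J. Zhu, A counterexample to Yau's conjectured asymptotic scalar-curvature integral bound, arXiv:2609.06533, 2026.

\bibitem[KX23]{kx23}
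D. Kazaras and K. Xu, Drawstrings with flexibility in the Geroch conjecture, preprint, 2023.

\bibitem[Lam10]{lam10}
M.-K. G. Lam, The graphs cases of the Riemannian positive mass and Penrose inequalities in all dimensions, arXiv:1010.4256, 2010.

\bibitem[LNN23]{lnn23}
M.-C. Lee, A. Naber, and R. Neumayer, $d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds, \emph{Geom. Topol.} 27 (2023), 227--350.

\bibitem[Pet09]{pet09}
A. Petrunin, An upper bound for the curvature integral, \emph{St. Petersburg Math. J.} 20 (2009), 255--265.

\bibitem[Xu24]{xu24}
G. Xu, Integral of scalar curvature on manifolds with a pole, \emph{Proc. Amer. Math. Soc.} 152 (2024).

\bibitem[Xu26]{xu26}
G. Xu, Integral of scalar curvature: sharp asymptotic bounds and rigidity, arXiv:2609.26357, 2026.

\bibitem[Yau92]{yau92}
S.-T. Yau, Open problems in geometry, in \emph{Chern: A Great Geometer of the Twentieth Century}, International Press, 1992.

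\bibitem[Zhu22]{zhu22}
B. Zhu, Comparison theorem and integral of scalar curvature on three manifolds, \emph{J. Geom. Anal.} 32 (2022).

\end{thebibliography}

\end{document}
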